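\documentclass[a4paper,10pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{rema}[thm]{Remark}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mon}{\mathcal{M}}
\newcommand{\sep}{_{\mathrm{sep}}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\chara}{\mathrm{char}}

\begin{document}

\title{A short proof of the big monodromy theorem for abelian varieties over finitely generated fields}
\author{Claude}
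\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be an abelian variety over a finitely generated field, with absolute endomorphism ring $\Zz$ and with semistable reduction of toric dimension one at some discrete valuation. Arias-de-Reyna, Gajda and Petersen, extending a theorem of Hall, showed that the Galois image on $A[\ell]$ contains the symplectic group for almost all primes $\ell$. We give a short proof, valid in every characteristic and transcendence degree. It needs neither finiteness theorems for division fields, nor characters of tame inertia, nor the classification of linear groups generated by transvections.
\end{abstract}

\section*{Introduction}

The Galois group of a finitely generated field acts on the torsion points of an abelian variety, and a basic problem of arithmetic geometry is to decide when the image is as large as the Weil pairing allows. This paper gives a new proof of one such criterion.

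For an abelian variety $A$ over a field $K$ and a prime $\ell\neq\chara(K)$, write $\Mon_K(A[\ell])$ for the image of the absolute Galois group $G_K$ in $\Aut(A[\ell])$. A polarization makes $A[\ell]$ a symplectic space for almost all $\ell$. Following \cite{agp}, we say that $A/K$ has {\em big monodromy} if $\Mon_K(A[\ell])\supset\Sp(A[\ell])$ for almost all $\ell$. We say that $A/K$ is {\em of Hall type} if its absolute endomorphism ring $\End(A)$ is $\Zz$ and its reduction at some discrete valuation of $K$ is semistable of toric dimension one.

In characteristic zero, Serre \cite{serreIV} deduced big monodromy from the condition $\End(A)=\Zz$ alone when $\dim(A)$ is odd, $2$ or $6$. Hall \cite{hall11} treated abelian varieties of Hall type of any dimension over global fields. Arias-de-Reyna, Gajda and Petersen \cite{agp} extended his result as follows.

\begin{mainthm}[cf.\ Thm.\ \ref{main}]
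Every abelian variety of Hall type over a finitely generated field, of any characteristic, has big monodromy.
\end{mainthm}

The valuation provides a transvection in $\Mon_K(A[\ell])$, and the theorem of Faltings and Zarhin shows that $A[\ell]$ is simple. The difficulty is to exclude a decomposition of $A[\ell]$ into summands which $G_K$ permutes. Our starting point is that this has nothing to do with the valuation, and can be checked on any subgroup of $\Mon_K(A[\ell])$. Compared with \cite{agp}, the only earlier proof of the full theorem known to us, the argument becomes simpler in three places. The last two also simplify Hall's proof for number fields.

\begin{enumerate}
\item[i)] We specialize once to a global field, keeping the condition $\End(A)=\Zz$ and forgetting the valuation (Proposition \ref{spec}). This takes Hilbert's irreducibility theorem for one polynomial. It replaces the finite generation theorems of \cite[Section 2]{agp} and the separate treatment of characteristic zero in \cite[Section 3]{agp}.
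\item[ii)] To see that inertia above $\ell$ cannot move a summand, we reduce the projector onto that summand modulo the maximal ideal (Lemma \ref{local}). This replaces the amplitudes of tame characters and the rigidity of inertial tori.
\item[iii)] The group theory is done by linear algebra, using the fact that the directions of transvections meet suitable affine hyperplanes in affine subspaces (see the Appendix). This replaces the classification theorem of Zalesski\u{\i} and Sere\v{z}kin \cite{zs} and the computation of normalizers.
\end{enumerate}

Like the earlier proofs, ours relies on the theorem of Faltings and Zarhin, on semistable reduction, on Raynaud's work on finite flat group schemes and on Hermite's finiteness theorem. No result of \cite{agp}, \cite{hall08} or \cite{hall11} is assumed.

Several ideas are borrowed. The plan over a global field, which is to show that the permutation action is unramified and then apply Hermite's theorem, is that of Hall \cite{hall11}. It goes back to Serre \cite{serre72}; see also \cite[Section 4]{ad}. Specialization with control of endomorphisms is due to Serre \cite{serreIV} and Noot \cite{noot}, and a single torsion level is used for this purpose in \cite{eehk}. Lemma \ref{local} is modelled on Ribet's proof \cite{ribet} that the endomorphisms of a semistable abelian variety are defined over an unramified extension. The statement proved in the Appendix is known, see \cite{hall08} and \cite{adw}.

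\section{Notation and background results}

A {\em global field} is a finite extension of $\Qq$ or of $\Ff_p(t)$. Its {\em finite places} are all its non-archimedean places. ``Almost all'' means ``all but finitely many''.

Let $A/K$ be an abelian variety. We write $\End_K(A)\subset\End(A)$ for its rings of endomorphisms over $K$ and over an algebraic closure. For $n$ prime to $\chara(K)$ we put $A[n]:=A(K\sep)[n]$ and let $\Mon_K(A[n])$ be the image of $G_K$ in $\Aut(A[n])$. The natural maps from $\End_K(A)/n$ and from $\End(A)/n$ to $\End(A[n])$ are injective. If $\lambda$ is a polarization and $\ell\neq\chara(K)$ is a prime not dividing $\deg(\lambda)$, then the Weil pairing $e_\ell^\lambda: A[\ell]\times A[\ell]\to\mu_\ell$ is symplectic and $G_K$-equivariant. Hence $\Mon_K(A[\ell])\subset\GSp(A[\ell],e_\ell^\lambda)$.

A {\em transvection} of a symplectic space $(V,e)$ is an element of $\Sp(V,e)$ whose fixed space is a hyperplane. We call a representation $V$ of a group $M$ {\em primitive} if it is simple and there is no decomposition $V=W_1\oplus\cdots\oplus W_s$ into $s\ge2$ non-zero subspaces which are permuted by $M$. If $V$ is primitive for a subgroup of $M$, then it is primitive for $M$.

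We shall use the following classical theorems.

\begin{thm}[Faltings, Zarhin]\label{fz}
Let $A$ be an abelian variety over a finitely generated field $K$. For almost all primes $\ell$, the $G_K$-module $A[\ell]$ is semisimple and $\End_{G_K}(A[\ell])=\End_K(A)\otimes\Ff_\ell$. In particular, if $\End_K(A)=\Zz$, then $A[\ell]$ is simple for almost all $\ell$.
\end{thm}

See \cite[Ch.\ IV, VI]{fw}, \cite{zarhin85} and \cite[Prop.\ 3.4]{sz} for characteristic zero, and \cite[Cor.\ 2.3, 2.7]{zarhin14} for positive characteristic, including characteristic $2$.

\begin{thm}[Grothendieck {\cite[IX.3.5, IX.3.6]{sga7}}]\label{groth}
An abelian variety $B$ over a global field becomes semistable at all finite places over a finite separable extension. If $B$ is semistable at a place $w$ of residue characteristic different from $\ell$, then the inertia groups above $w$ act unipotently on $B[\ell]$.
\end{thm}

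\begin{thm}[Hermite]\label{hermite}
Let $k$ be a global field and $d\ge1$. Only finitely many extensions of $k$ in $k\sep$ have degree at most $d$ and are unramified at all finite places.
\end{thm}

For the function field case see \cite[Thm.\ 8.23.5]{goss}. The next two facts are also standard, and we recall their proofs.

\begin{lemm}[cf.\ {\cite[Thm.\ 2.4]{silverberg}}]\label{rational}
Let $A/K$ be an abelian variety and $m\neq\chara(K)$ an odd prime. If $G_K$ acts trivially on $A[m]$, then $\End_K(A)=\End(A)$.
\end{lemm}

{\em Proof.} All endomorphisms are defined over $K\sep$, and $G_K$ acts on the lattice $\End(A)$ through a finite group. The action is trivial on $\End(A)/m\subset\End(A[m])$. By Minkowski's lemma, an integer matrix of finite order which is congruent to $\Id$ modulo $m$ equals $\Id$.\hfill$\Box$

\begin{prop}\label{transv}
Let $(A,\lambda)$ be a polarized abelian variety over $K$ with semistable reduction of toric dimension one at a discrete valuation $v$. Then $\Mon_K(A[\ell])$ contains a transvection for almost all $\ell$.
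\end{prop}

{\em Proof.} Let $\cA$ be the N\'eron model of $A$ over the valuation ring $R$ of $v$, and let $A_v$ be its fibre over the residue field $\kappa$. Let $\ell\neq\chara(\kappa)$ be a prime dividing neither $\deg(\lambda)$ nor the number of geometric components of $A_v$. Let $I\subset G_K$ be an inertia group above $v$. Its fixed field is the fraction field of a strict henselization $R^{sh}$. By the N\'eron mapping property, and because $\cA[\ell]$ is \'etale over $R$ (cf.\ \cite[7.2, 7.3]{blr}), we have
$$A[\ell]^I=\cA[\ell](R^{sh})\cong A_v[\ell](\kappa\sep)=A_v^\circ[\ell](\kappa\sep).$$
Put $g=\dim(A)$. The identity component $A_v^\circ$ is an extension of an abelian variety of dimension $g-1$ by a torus of dimension one. So the last group has dimension $2(g-1)+1$ over $\Ff_\ell$, and $A[\ell]^I$ is a hyperplane. As $I$ fixes $\mu_\ell$, it acts through $\Sp(A[\ell],e_\ell^\lambda)$. Its image is non-trivial, and each non-trivial element of the image is a transvection.\hfill$\Box$

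\section{Specialization of division fields}

The aim of this section is to find, inside the monodromy groups of $A$, those of an abelian variety over a global field. We use Hilbert's irreducibility theorem in the following form \cite[Ch.\ 12, 13]{fj}. Let $k_0$ be a global field, let $t=(t_1,\dots,t_r)$ be variables, and let $f(t,y)\in k_0(t)[y]$ be irreducible and separable. Then the points $a\in k_0^r$ for which $f(a,y)$ is defined and irreducible over $k_0$ are Zariski dense.

\begin{prop}\label{spec}
Let $K$ be an infinite finitely generated field and $A/K$ an abelian variety with $\End(A)=\Zz$. There are a global field $k$ of the same characteristic and an abelian variety $B/k$ with the following properties.
\begin{enumerate}
\item[a)] For every $n$ prime to $\chara(K)$ there is an isomorphism $B[n]\cong A[n]$ under which $\Mon_k(B[n])\subset\Mon_K(A[n])$.
\item[b)] $\End(B)=\Zz$.
\end{enumerate}
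\end{prop}

{\em Proof.} Fix an odd prime $m\neq\chara(K)$. Replacing $K$ by $K(A[m])$ only shrinks the monodromy groups, so we may assume that $\Mon_K(A[m])$ is trivial. By Theorem \ref{fz} we can then choose a prime $q\neq\chara(K)$ with $\End_{G_K}(A[q])=\Ff_q$. Put $L:=K(A[q])$.

The prime field is perfect, so $K$ is a finite separable extension of a rational function field $k_0(t)=k_0(t_1,\dots,t_r)$, where $k_0$ is $\Qq$ or $\Ff_p(t_0)$. If $r=0$, take $B=A$. Otherwise let $f$ be the minimal polynomial of a primitive element of $L/k_0(t)$. For a dense affine open $U\subset\mathbb{A}^r_{k_0}$ let $S$ and $S'$ be the normalizations of $U$ in $K$ and in $L$. Choose $U$ so small that both are finite \'etale over $U$, that $S'=\Spec(\OO(U)[y]/(f))$, and that $A$ extends to an abelian scheme $\cA/S$. By Hilbert's theorem there is $a\in U(k_0)$ over which $S'$ has only one point. Let $x\in S$ be the image of that point. Its residue field $k$ is a global field. Let $B/k$ be the fibre of $\cA$ at $x$.

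The group scheme $\cA[n]$ is finite \'etale over $S$. After identifying its geometric fibres, the actions of $G_K$ on $A[n]$ and of $G_k$ on $B[n]$ therefore come from one action of $\pi_1(S)$. The map $G_K\to\pi_1(S)$ is surjective because $S$ is normal. This proves a).

The Galois cover $S'\to S$ has group $\Mon_K(A[q])$, and its fibre over $x$ is connected. Hence $\Mon_k(B[q])=\Mon_K(A[q])$, and
$$\End_k(B)/q\hookrightarrow\End_{G_k}(B[q])=\End_{G_K}(A[q])=\Ff_q.$$
Thus $\End_k(B)=\Zz$. By a), the group $G_k$ acts trivially on $B[m]$, so b) follows from Lemma \ref{rational}.\hfill$\Box$

\section{Primitivity and big monodromy}

We first state the two remaining tools.

\begin{thm}[Raynaud {\cite[Cor.\ 3.3.6]{raynaud}}]\label{ray}
Let $E/\Qq_\ell$ be a finite extension with ramification index less than $\ell-1$, and let $\cG$ be a finite flat commutative group scheme over $\OO_E$ which is killed by $\ell$. Then every endomorphism of the generic fibre of $\cG$ extends uniquely to $\cG$.
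\end{thm}

\begin{thm}\label{group}
Let $\ell$ be an odd prime, $(V,e)$ a finite-dimensional symplectic space over $\Ff_\ell$, and $M\subset\GSp(V,e)$ a subgroup containing a transvection. If $V$ is a primitive $M$-module, then $M\supset\Sp(V,e)$.
\end{thm}

Theorem \ref{group} is proved in the Appendix. The rest of this section is devoted to the main result.

\begin{thm}\label{main}
Let $(A,\lambda)$ be a polarized abelian variety of Hall type over a finitely generated field $K$. Then $\Mon_K(A[\ell])\supset\Sp(A[\ell],e_\ell^\lambda)$ for almost all primes $\ell$.
\end{thm}

We shall establish primitivity over global fields, beginning with the places above $\ell$.

\begin{lemm}\label{local}
Let $F/\Qq_\ell$ be a finite extension and $E/F$ a finite Galois extension whose ramification index over $\Qq_\ell$ is less than $\ell-1$. Let $\cG$ be a finite flat commutative group scheme over $\OO_F$ which is killed by $\ell$. Suppose that $\cG(F\sep)=W_1\oplus\cdots\oplus W_s$, where the $W_i$ are non-zero subspaces which are permuted by $G_F$ and stable under $G_E$. Then each $W_i$ is stable under the inertia group of $F$.
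\end{lemm}

{\em Proof.} The projector $\pi_i$ onto $W_i$ commutes with $G_E$. By Theorem \ref{ray} it comes from a unique endomorphism of $\cG_{\OO_E}$, which we also call $\pi_i$. Fix an $\OO_F$-basis of the affine algebra of $\cG$, so that endomorphisms of $\cG_{\OO_E}$ are described by matrices over $\OO_E$.

Let $\sigma$ lie in the inertia group, and let $\sigma W_i=W_j$. Then $\pi_j=\sigma\pi_i\sigma^{-1}$ on $\cG(F\sep)$, so the matrix of $\pi_j$ is obtained by applying $\sigma$ to the entries of the matrix of $\pi_i$. Since $\sigma$ acts trivially on the residue field of $E$, the endomorphisms $\pi_i$ and $\pi_j$ agree on the special fibre. Hence
$$\psi:=\Id-\pi_i+\pi_j\in\End(\cG_{\OO_E})$$
is the identity on the special fibre. Its matrix is therefore invertible, and $\psi$ is an automorphism. If $j\neq i$, then $\psi$ kills $W_i\neq0$, which is impossible.\hfill$\Box$

\begin{prop}\label{prim}
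Let $B$ be an abelian variety over a global field $k$ with $\End(B)=\Zz$. Then $B[\ell]$ is a primitive $G_k$-module for almost all $\ell$.
\end{prop}

{\em Proof.} Primitivity can be checked on a subgroup, so by Theorem \ref{groth} we may assume that $B$ is semistable at all finite places. Put $d:=(2\dim(B))!$. Let $k'$ be the compositum of all extensions of $k$ in $k\sep$ which have degree at most $d$ and are unramified at all finite places. By Theorem \ref{hermite} the extension $k'/k$ is finite, so Theorem \ref{fz} applies over $k'$. Thus almost all primes $\ell\neq\chara(k)$ satisfy the following conditions.
\begin{enumerate}
\item $\ell>d$, and $B[\ell]$ is a simple $G_{k'}$-module.
\item If $k$ is a number field, then $\ell-1>d\,[k:\Qq]$ and $B$ has good reduction at all places above $\ell$.
\end{enumerate}
Fix such a prime. Then $B[\ell]$ is a simple $G_k$-module. Let $B[\ell]=W_1\oplus\cdots\oplus W_s$ be a decomposition into non-zero subspaces which are permuted by $G_k$, and let $N$ be the fixed field of the kernel of $G_k\to\Sym(s)$. Then $[N:k]\le s!\le d$.

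We claim that $N/k$ is unramified at every finite place $w$. If the residue characteristic of $w$ is not $\ell$, then inertia acts unipotently on $B[\ell]$, hence through an $\ell$-group. Its image in $\Sym(s)$ is trivial because $\ell>d$. If the residue characteristic is $\ell$, then $k$ is a number field. By condition 2 we can apply Lemma \ref{local}, taking for $F$ the completion $k_w$, for $E$ a completion of $N$ above $w$, and for $\cG$ the $\ell$-torsion of the abelian scheme over $\OO_F$ which extends $B_F$. This proves the claim.

It follows that $N\subset k'$. So $W_1$ is stable under $G_{k'}$, and condition 1 gives $s=1$.\hfill$\Box$

{\em Proof of Theorem \ref{main}.} The field $K$ is infinite, since it carries a discrete valuation. Choose $B/k$ as in Proposition \ref{spec}. For almost all $\ell$, Proposition \ref{prim} shows that $A[\ell]$ is primitive for the subgroup $\Mon_k(B[\ell])$ of $\Mon_K(A[\ell])$, hence for $\Mon_K(A[\ell])$. For almost all $\ell$ the latter group contains a transvection, by Proposition \ref{transv}. Now apply Theorem \ref{group}.\hfill$\Box$

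\begin{rema}
The valuation served only to produce a transvection. For any abelian variety $A$ with $\End(A)=\Zz$ over an infinite finitely generated field $K$, the proof shows that for almost all $\ell$ the group $\Mon_K(A[\ell])$ either contains $\Sp(A[\ell],e_\ell^\lambda)$ or contains no transvection.
\end{rema}

\section{Appendix. Proof of Theorem \ref{group}}

As in \cite{agp} and \cite{adw}, we study the set of directions of the transvections in $M$. The graph in Step 1 is a standard device, see for instance \cite{bh}. The proof in \cite{adw} covers all finite fields of characteristic at least $5$ and uses results of Dickson and Wagner. Over a prime field one can argue directly.

For $u\in V$ and $c\in\Ff_\ell$ define $T_u[c](x):=x+c\,e(x,u)u$. The transvections are exactly the maps $T_u[c]$ with $u\neq0$ and $c\neq0$, and they generate $\Sp(V,e)$ \cite[Ch.\ III, \S5]{artin}. It is therefore enough to show that the set
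$$D:=\{u\in V\mid T_u[c]\in M\mbox{ for all }c\in\Ff_\ell\}$$
is all of $V$.

We have $T_u[c]^n=T_u[nc]$ for $n\in\Zz$. Since $\Ff_\ell$ is a prime field and $M$ contains a transvection, this gives $D\neq\{0\}$. We also have $T_{au}[c]=T_u[a^2c]$ for $a\in\Ff_\ell$, and $\gamma T_u[c]\gamma^{-1}=T_{\gamma u}[c/\mu]$ for a similitude $\gamma$ with multiplier $\mu$. So $D$ is stable under scalars and under $M$. As $V$ is simple, $D$ spans $V$. For $x,y\in D$ all the vectors $T_y[c](x)=x+c\,e(x,y)y$ lie in $D$, and hence
\begin{equation}
x,y\in D,\quad e(x,y)\neq0\quad\Longrightarrow\quad\Ff_\ell\,x+\Ff_\ell\,y\subset D.\tag{$*$}
\end{equation}

{\bf Step 1.} {\em The graph on $D\setminus\{0\}$ in which $x$ and $y$ are joined when $e(x,y)\neq0$ is connected.}

The spans of its connected components are pairwise orthogonal, and their sum is $V$. A vector which lies in one of them and in the sum of the others is orthogonal to $V$, hence zero. So the sum is direct. The group $M$ permutes the summands, and by primitivity there is only one.

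Now fix $u\in D\setminus\{0\}$ and put $Z:=\{z\in D\mid e(z,u)=1\}$. This set is non-empty, because $D$ spans $V$ and is stable under scalars.

{\bf Step 2.} {\em $Z$ is an affine subspace of $V$.}

By $(*)$ we have $Z+\Ff_\ell\,u=Z$. Let $z,z'\in Z$, and choose $b\in\Ff_\ell$ such that $e(z+bu,z')=e(z,z')-b$ is non-zero. By $(*)$ the vector $a(z+bu)+(1-a)z'$ lies in $Z$ for every $a\in\Ff_\ell$. Subtracting $abu$, we find $az+(1-a)z'\in Z$. Thus $Z$ contains the line through any two of its points. As $\ell$ is odd, $Z$ is an affine subspace.

{\bf Step 3.} {\em The linear span $W$ of $Z$ is $V$.}

Let $y\in D$ be a vector which is not orthogonal to $W$. If $e(y,u)\neq0$, then $y$ is a multiple of an element of $Z$. If $e(y,u)=0$, choose $z\in Z$ with $e(y,z)\neq0$; then $y+z\in Z$ by $(*)$. In both cases $y\in W$. So every neighbour of a vertex in $W$ lies in $W$. Step 1 gives $D\subset W$, and hence $W=V$.

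By Step 3, any $x\in V$ with $e(x,u)=1$ is a linear combination of elements of $Z$. Pairing with $u$ shows that the coefficients have sum $1$, so $x\in Z$ by Step 2. Hence $D$ contains every vector which is not orthogonal to $u$. This holds for all $u\in D\setminus\{0\}$. Since $D$ spans $V$, no non-zero vector is orthogonal to all of them, and we conclude that $D=V$.\hfill$\Box$

\begin{thebibliography}{99}
\parskip0em

\bibitem{ad} S. Anni and V. Dokchitser. Constructing hyperelliptic curves with surjective Galois representations. {\em Trans. Amer. Math. Soc.} 373 (2020), 1477--1500.

\bibitem{adw} S. Arias-de-Reyna, L. Dieulefait and G. Wiese. Classification of subgroups of symplectic groups over finite fields containing a transvection. {\em Demonstr. Math.} 49 (2016), 129--148.

\bibitem{agp} S. Arias-de-Reyna, W. Gajda and S. Petersen. Big monodromy theorem for abelian varieties over finitely generated fields. {\em J. Pure Appl. Algebra} 217 (2013), 218--229. arXiv:1201.2335.

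\bibitem{artin} E. Artin. {\em Geometric Algebra}. Interscience, 1957.

\bibitem{blr} S. Bosch, W. L\"utkebohmert and M. Raynaud. {\em N\'eron Models}. Springer, 1990.

\bibitem{bh} R. Brown and S. P. Humphries. Orbits under symplectic transvections I. {\em Proc. London Math. Soc.} (3) 52 (1986), 517--531.

\bibitem{eehk} J. Ellenberg, C. Elsholtz, C. Hall and E. Kowalski. Non-simple abelian varieties in a family: geometric and analytic approaches. {\em J. London Math. Soc.} (2) 80 (2009), 135--154.

\bibitem{fw} G. Faltings, G. W\"ustholz et al. {\em Rational Points}. Vieweg, 1984.

\bibitem{fj} M. Fried and M. Jarden. {\em Field Arithmetic}. Third edition, Springer, 2008.

\bibitem{goss} D. Goss. {\em Basic Structures of Function Field Arithmetic}. Springer, 1996.

\bibitem{sga7} A. Grothendieck. {\em Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA 7 I)}. Lecture Notes in Math. 288, Springer, 1972.

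\bibitem{hall08} C. Hall. Big symplectic or orthogonal monodromy modulo $\ell$. {\em Duke Math. J.} 141 (2008), 179--203.

\bibitem{hall11} C. Hall. An open-image theorem for a general class of abelian varieties. With an appendix by E. Kowalski. {\em Bull. London Math. Soc.} 43 (2011), 703--711.

\bibitem{noot} R. Noot. Abelian varieties---Galois representation and properties of ordinary reduction. {\em Compositio Math.} 97 (1995), 161--171.

\bibitem{raynaud} M. Raynaud. Sch\'emas en groupes de type $(p,\dots,p)$. {\em Bull. Soc. Math. France} 102 (1974), 241--280.

\bibitem{ribet} K. Ribet. Endomorphisms of semi-stable abelian varieties over number fields. {\em Ann. of Math.} 101 (1975), 555--562.

\bibitem{serre72} J.-P. Serre. Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques. {\em Invent. Math.} 15 (1972), 259--331.

\bibitem{serreIV} J.-P. Serre. Lettres \`a Ken Ribet; R\'esum\'es des cours de 1984--1985 et 1985--1986; Lettre \`a Marie-France Vign\'eras. In {\em \OE uvres}, Vol. IV, Springer, 2000.

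\bibitem{silverberg} A. Silverberg. Fields of definition for homomorphisms of abelian varieties. {\em J. Pure Appl. Algebra} 77 (1992), 253--262.

\bibitem{sz} A. N. Skorobogatov and Yu. G. Zarhin. A finiteness theorem for the Brauer group of abelian varieties and K3 surfaces. {\em J. Algebraic Geom.} 17 (2008), 481--502.

\bibitem{zs} A. E. Zalesski\u{\i} and V. N. Sere\v{z}kin. Linear groups generated by transvections. {\em Math. USSR Izv.} 10 (1976), 25--46.

\bibitem{zarhin85} Yu. G. Zarhin. A finiteness theorem for unpolarized abelian varieties over number fields with prescribed places of bad reduction. {\em Invent. Math.} 79 (1985), 309--321.

\bibitem{zarhin14} Yu. G. Zarhin. Abelian varieties over fields of finite characteristic. {\em Cent. Eur. J. Math.} 12 (2014), 659--674. arXiv:1301.5594.

\end{thebibliography}

\end{document}
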